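\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\so}{\mathfrak{so}}
\begin{document}

\begin{center}
{\LARGE\bf Exceptional Noether--Lefschetz components:\\[2mm] pull-back of double planes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Harris conjectured that the Noether--Lefschetz locus of surfaces of degree $d$ in $\PP^3$ has finitely many components of non-maximal codimension. Voisin disproved this for large multiples of four, and Baldi, Klingler and Ullmo asked whether it holds in prime degrees. We prove that it fails in every degree $d\geq 66$, prime or not, and that infinitely many of the components consist of pull-backs of double planes. In even dimension at least four we obtain infinitely many components in every degree $d\geq3$. The tools are Jacobian rings of weighted hypersurfaces and Picard--Lefschetz theory.
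\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $S_d$ be the space of complex forms of degree $d\geq 5$ in four variables, and let $U_d\subset S_d$ be the set of forms $F$ which define a smooth surface $X_F\subset\PP^3$. The \emph{Noether--Lefschetz locus}
\[
\NL_d:=\{F\in U_d\mid X_F \text{ has Picard number at least } 2\}
\]
is a countable union of proper closed algebraic subsets of $U_d$. By a \emph{component} we mean a maximal irreducible closed subvariety contained in it. Thus components are counted as sets. A component has codimension at most $h^{2,0}=\binom{d-1}{3}$, and it is called \emph{exceptional} if its codimension is smaller. Equivalently, its dimension is greater than
\[
\binom{d+3}{3}-\binom{d-1}{3}=2d^2+2 .
\]

There are infinitely many components of maximal codimension \cite{CHM}. J. Harris conjectured that the exceptional ones are finite in number (see \cite[p.~301]{Gr}). This is true for $d=5$ \cite{V1}, and for $d=6$ by the recent preprint \cite{Ad}. For $d=6,7$ there are finitely many reduced exceptional components \cite{V2}. H. Movasati \cite{Mo} has proposed a conjectural counterexample for $d=8$. A. Dan \cite{Da} showed that for $d\geq6$ one fixed set carries infinitely many scheme structures of Hodge loci, which does not affect the count of components as sets. C. Voisin in \cite{V3}, by pulling back quartic surfaces under endomorphisms of $\PP^3$, proved the following:

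\begin{theo}
If $d$ is a sufficiently large multiple of $4$, then $\NL_d$ has infinitely many exceptional components.
\end{theo}

In the other direction, G. Baldi, B. Klingler and E. Ullmo in \cite[Theorem 15]{BKU} proved the following:

\begin{theo}\label{bku}
The exceptional components of $\NL_d$ are contained in finitely many strict special subvarieties $W_j$ of $U_d$. In particular each $W_j$ is closed and irreducible, and the Mumford--Tate group of $V=H^2_{\prim}(X_F,\Q)$, for very general $F\in W_j$, does not contain $SO(V)$.
\end{theo}

Voisin's construction needs a factorization of $d$. Under the name \emph{refined Harris conjecture}, \cite[Question 10]{BKU} asks whether $\NL_p$ has finitely many exceptional components when $p$ is prime. The answer is negative.

\begin{theo}\label{main}
For every $d\geq 60$ other than $61$ and $65$, the locus $\NL_d$ has infinitely many exceptional components. In particular this holds for every prime $d\geq67$.
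\end{theo}

We can also describe the components. Put $m=\lfloor d/2\rfloor$, and let $\cP(d)\subset U_d$ be the closure of the set of smooth forms
\begin{equation}\label{form}
F=\ell g^2+ag+b ,
\end{equation}
where $g\in S_m$, and $\ell,a,b$ are forms of degrees $d-2m$, $d-m$, $d$ in three linear forms. We call a component $Z$ \emph{non-reduced} if, for every nonzero primitive rational class which is Hodge along an open piece of $Z$, the Zariski tangent spaces of its Hodge locus along that piece have dimension greater than $\dim Z$.

\begin{theo}\label{comp}
Let $d\geq66$. The variety $\cP(d)$ is an irreducible component of the Zariski closure of the union of the exceptional components of $\NL_d$. It contains infinitely many non-reduced exceptional components, of codimension $\frac{7}{48}d^3+O(d^2)$ in $U_d$.
\end{theo}

Finally, let $\NL_{n,d}$ be the set of forms defining a smooth hypersurface of degree $d$ in $\PP^{2n+1}$ with a nonzero primitive Hodge class. It is a countable union of closed algebraic subsets \cite{CDK}, and $\NL_{1,d}=\NL_d$. For $n\geq2$ and $d\geq 6$ its components of positive period dimension are not Zariski dense \cite[Remark 14]{BKU}, so one might expect them to be finite in number. They are not.

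\begin{theo}\label{high}
For all $n\geq2$ and $d\geq3$, the locus $\NL_{n,d}$ has infinitely many components. If $d\geq4$, infinitely many of them have codimension at most $\binom{d+n+2}{n+2}$.
\end{theo}

The case $(n,d)=(2,3)$ is due to B. Hassett \cite{Ha}. For $d=3,4$ our hypersurfaces are the split hypersurfaces that R. Kloosterman \cite{Kl} used to study Hodge loci of pairs of linear spaces, and we include these degrees for completeness. Our method does not decide Harris's conjecture in the degrees excluded from Theorem \ref{main}. Nor does it decide whether there can be infinitely many reduced exceptional components.

The proofs go as follows. The surface \eqref{form} is the pull-back of the double plane $\ell z^2+az+b=0$ in $\PP(1,1,1,m)$. Extra classes appear on the double plane in codimension $O(d^2)$, while $g$ depends on about $d^3/48$ parameters. Pulling back a dense family of Hodge loci and counting parameters is Voisin's method. What frees it from any divisibility condition is the weighted target with a single large weight. One must then show that a very general pull-back has no extra class, since otherwise all these loci could lie in one component. For instance, when $d$ is odd the surface $\ell g^2+b=0$ always contains lines.

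The paper is organized as follows.

In \S1 we study pull-backs of weighted hypersurfaces, and give a criterion on the Jacobian ring for the existence of infinitely many components.

In \S2 we apply it to double planes and prove Theorems \ref{main} and \ref{comp}.

In \S3 we apply it in higher dimension and prove Theorem \ref{high}.

In \S4 we compute the monodromy of a tangency vanishing cycle. This, and Theorem \ref{bku}, are needed only for Theorem \ref{comp}.

\section{Pull-back of hypersurfaces}

In this section $n\geq1$, $N=2n+2$, $S=\C[x_0,\dots,x_{N-1}]$, and $U\subset S_d$ is the set of forms defining smooth hypersurfaces.

\subsection{Jacobian rings}

Let $S'$ be a polynomial ring in $N$ variables with weights $0<w_i<d$, and put $|w|=\sum w_i$. A polynomial $\Psi\in S'_d$ is \emph{quasi-smooth} if its partial derivatives vanish simultaneously only at the origin. It then defines a hypersurface $Y_\Psi\subset\PP(w)$ of dimension $2n$ with quotient singularities. Put
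\[
Q:=S'/(\partial_1\Psi,\dots,\partial_N\Psi),\qquad k:=nd-|w|,\qquad r:=\dim Q_k .
\]
The Hilbert function of $Q$ does not depend on $\Psi$. The socle of $Q$ has degree $\sigma=2k+2d$, and the pairings $Q_j\times Q_{\sigma-j}\to Q_\sigma\cong\C$ are perfect.

By Griffiths and Steenbrink (see \cite{St}, \cite{Do}, \cite[Ch.~6]{V4}), the spaces $H^{2n}_{\prim}(Y_\Psi,\Q)$ form a polarized variation of Hodge structure, and residues give isomorphisms
\[
H^{n+1-j,\,n-1+j}_{\prim}(Y_\Psi)\cong Q_{k+jd}.
\]
Under them, the infinitesimal variation in the direction $u\in S'_d$ is multiplication by $u$, up to nonzero constants. For a smooth form $F\in U$ we write $J$ for the Jacobian ideal and $R=S/J$. Thus $H^{n,n}_{\prim}(X_F)\cong R_{(n+1)d-N}$.

\begin{defi}
A quasi-smooth polynomial $\Psi$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $0\leq k<d$ and $r>0$;
\item[(A2)] multiplication by some $\mu\in Q_{k+d}$ is injective on $Q_k$;
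\item[(A3)] $Q_j=Q_d\,Q_{j-d}$ for every $j\geq d$.
\end{enumerate}
\end{defi}

By (A1), the only Hodge types in $H^{2n}_{\prim}(Y_\Psi)$ are $(n+1,n-1)$, $(n,n)$ and $(n-1,n+1)$. By duality, (A2) and (A3) give respectively
\begin{gather}
\mu\, Q_d=Q_{k+2d},\quad\text{and in particular}\quad \dim Q_d\geq r;\label{onto}\\
\text{if } q\in Q_j,\ j\leq k+d \text{ and } q\,Q_d=0,\text{ then } q=0 .\label{kill}
\end{gather}

\subsection{Tangent space}

For $\pi=(f_1,\dots,f_N)\in\prod S_{w_i}$ put $\tau(\Psi,\pi):=\Psi(f_1,\dots,f_N)$. Let $\cB$ be the Zariski open set of pairs $(\Psi,\pi)$ such that $\Psi$ is quasi-smooth and $\tau(\Psi,\pi)\in U$. Let $\cP\subset U$ be the closure of $\tau(\cB)$. It is irreducible.

\begin{lem}
If $\Psi$ is quasi-smooth, then $(\Psi,\pi)\in\cB$ for general $\pi$.
\end{lem}

\begin{proof}
Fix $x\in\PP^{N-1}$ and an affine chart around it. The value $y$ and the differential $L$ of $\pi$ at $x$ can be prescribed freely. The hypersurface is singular at $x$ when $\Psi(y)=0$ and $d\Psi(y)\circ L=0$. The condition $y=0$ has codimension $N$. If $y\neq0$, then $d\Psi(y)\neq0$, and the conditions have codimension $1+(N-1)=N$. Since $x$ varies in dimension $N-1$, the lemma follows.
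\end{proof}

Fix $(\Psi,\pi)\in\cB$ and put $F=\tau(\Psi,\pi)$. The $f_i$ have no common zero in $\PP^{N-1}$, because $\Psi$ has no linear term and so $X_F$ would be singular there. Hence $\pi$ defines a finite map $X_F\to Y_\Psi$, and $S$ is a free $S'$-module. Choose a homogeneous basis $e_0=1,e_1,e_2,\dots$, with $\deg e_\alpha>0$ for $\alpha\neq0$. Put
\[
I:=(\partial_1\Psi\circ\pi,\dots,\partial_N\Psi\circ\pi)\subset S,\qquad A:=S/I=\bigoplus_\alpha Q\,e_\alpha ,
\]
and let $\Delta=\det(\partial f_i/\partial x_j)$, which has degree $|w|-N$.

Both $J$ and $I$ are generated by regular sequences of length $N$. By the chain rule, the first sequence is obtained from the second by the Jacobian matrix of $\pi$. The standard lemma on nested complete intersections \cite[\S2.3]{BH} gives $(J:I)=J+(\Delta)$ and $(J:\Delta)=I$. In other words,
\begin{equation}\label{link}
\text{multiplication by }\Delta\text{ identifies } A \text{ with the annihilator of } I \text{ in } R .
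\end{equation}
The standard twisted volume form of $\PP(w)$ pulls back to $\Delta$ times that of $\PP^{N-1}$. So the morphism of Hodge structures
\[
\pi^*:H^{2n}_{\prim}(Y_\Psi,\Q)\to H^{2n}_{\prim}(X_F,\Q)
\]
is given on Jacobian rings by $q\mapsto\Delta q$, and it is injective.

The image of the differential of $\tau$ is
\begin{equation}\label{tangent}
T=I_d+\pi^*S'_d .
\end{equation}
Its dimension $D:=\dim I_d+\dim Q_d$ depends only on $d$ and the weights. Hence $\tau$ has constant rank, and $\dim\cP=D$. If $w_i+w_j<d$ for $i\neq j$, then the generators of $I$ have no relation in degree $d$, and
\begin{equation}\label{dim}
D=\sum_i\dim S_{w_i}+\dim Q_d .
\end{equation}

\subsection{Hodge classes on a pull-back}

For the rest of this section $\Psi_0$ is admissible. We fix $\pi_0$ such that $(\Psi_0,\pi_0)\in\cB$.

\begin{lem}\label{noclass}
No nonzero primitive rational class of $X_F$ is Hodge on a whole neighborhood of $(\Psi_0,\pi_0)$ in $\cB$. Consequently $\cP\not\subset\NL_{n,d}$.
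\end{lem}

\begin{proof}
Such a class would give a nonzero $\xi\in R_{(n+1)d-N}$ with $\xi T=0$. In particular $\xi\cdot(\partial_i\Psi_0\circ\pi_0)\cdot S_{w_i}=0$ in $R_{(n+2)d-N}$. Since $k\geq0$ we have $nd\geq N$, so $(n+2)d-N$ is at most the socle degree $N(d-2)$ of $R$. As $R$ is Gorenstein and generated in degree one, it follows that $\xi I=0$. By \eqref{link},
\[
\xi=\Delta\sum_\alpha q_\alpha e_\alpha ,\qquad q_\alpha\in Q_{k+d-\deg e_\alpha}.
\]
The class $\xi$ is also killed by $\pi_0^*S'_d$. Hence $q_\alpha Q_d=0$ for every $\alpha$, and \eqref{kill} gives $\xi=0$, a contradiction.

If $\cP\subset\NL_{n,d}$, then a small ball around $(\Psi_0,\pi_0)$ is covered by countably many Hodge loci of nonzero primitive classes. By Baire's theorem one of them is the whole ball, which we have just excluded.
\end{proof}

The next lemma is M. Green's density argument (see \cite[Proposition 5.20]{V4}).

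\begin{lem}\label{dense}
There is a nonempty open set $O\subset S'_d$, arbitrarily close to $\Psi_0$, with the following property. For a dense set of $\Psi\in O$, the hypersurface $Y_\Psi$ has a nonzero primitive Hodge class whose local Hodge locus is smooth of codimension $r$.
\end{lem}

\begin{proof}
Trivialize $H_{\mathbb R}=H^{2n}_{\prim}(Y_\Psi,\mathbb R)$ near $\Psi_0$. Let $E$ be the real vector bundle of pairs $(\Psi,\lambda)$ with $\lambda$ real of type $(n,n)$ on $Y_\Psi$. By (A1), the quotient of $H_{\mathbb R}$ by a fiber of $E$ is identified with $H^{n-1,n+1}_{\prim}\cong Q_{k+2d}$. So the map $E\to H_{\mathbb R}$ is a submersion at $(\Psi,\lambda)$ if $\lambda Q_d=Q_{k+2d}$.

This condition is Zariski open in $\lambda$. By \eqref{onto} it holds at $\Psi_0$ for some complex $\lambda$, hence for some real $\lambda$. It therefore holds on a nonempty open subset of $E$, in which the pairs with $\lambda$ rational are dense. Let $O$ be the projection of this open set. At each such pair the Hodge locus of $\lambda$ is defined by $r$ equations with independent differentials.
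\end{proof}

\begin{theo}\label{crit}
Let $\cN\subset\cP$ be a proper Zariski closed subset. There exist $(\Psi,\pi)\in\cB$ with $\tau(\Psi,\pi)\notin\cN$, a connected submanifold $\Sigma\ni\Psi$ of codimension $r$, a ball $O'\ni\pi$, and a component $Z$ of $\NL_{n,d}$ such that
\[
\tau(\Sigma\times O')\subset Z,\qquad \dim Z\geq D-r .
\]
In particular $\NL_{n,d}$ has infinitely many components of dimension at least $D-r$.
\end{theo}

\begin{proof}
Take $O$ as in Lemma \ref{dense} and a ball $O'$ around $\pi_0$, with $O\times O'\subset\cB$. The set $\tau^{-1}(\cN)$ is closed and nowhere dense. So there is a point $(\Psi,\pi)\in O\times O'$ outside it for which $Y_\Psi$ has a class as in Lemma \ref{dense}. Let $\Sigma\subset O$ be a connected neighborhood of $\Psi$ in the Hodge locus of this class.

Since $\pi^*$ is injective, $\tau(\Sigma\times O')\subset\NL_{n,d}$. By Baire's theorem this image lies in a single component $Z$. As $\tau$ has constant rank $D$ and $\Sigma\times O'$ has codimension $r$, we get $\dim Z\geq D-r$.

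Given finitely many components, let $\cN$ be the intersection of their union with $\cP$. It is a proper subset by Lemma \ref{noclass}, and the corresponding $Z$ is a new component.
\end{proof}

\section{Pull-back of double planes}

Now $n=1$ and $d\geq5$. Write $d=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, and take $S'=\C[y_0,y_1,y_2,z]$ with weights $(1,1,1,m)$. The elements of $S'_d$ are the polynomials $\ell z^2+az+b$, with $\ell,a,b$ forms in $y$. We write $\pi=(f_0,f_1,f_2,g)$. Then $\cP=\cP(d)$ and $k=d-m-3$.

\subsection{An admissible polynomial}

\begin{lem}\label{adm}
The polynomial $\Psi_0=y_0^{\varepsilon}z^2+y_0^d+y_1^d+y_2^d$ is admissible. Its Jacobian ring also satisfies
\begin{equation}\label{extra}
Q_j=Q_k\,Q_{j-k}\qquad\text{for } j\geq d .
\end{equation}
\end{lem}

\begin{proof}
If $d$ is even, the Jacobian ideal is $(z,y_0^{d-1},y_1^{d-1},y_2^{d-1})$. A basis of $Q$ consists of the monomials in $y$ with all exponents at most $d-2$.

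If $d$ is odd, the Jacobian ideal is $(y_0z,\ z^2+d\,y_0^{d-1},\ y_1^{d-1},\ y_2^{d-1})$. A basis of $Q$ consists of the monomials
\[
y_0^{i_0}y_1^{i_1}y_2^{i_2}\quad\text{and}\quad z\,y_1^{i_1}y_2^{i_2},\qquad i_0\leq d-1,\quad i_1,i_2\leq d-2 .
\]

In both cases $0\leq k\leq m-2$ and $Q_k=\C[y]_k$, which gives (A1). Since $k+d\leq 3m$, there is a monomial $\mu$ in $y$ of degree $k+d$ with all exponents at most $m$. It sends the monomials of degree $k$ to distinct basis monomials, because $m+k\leq d-2$. This gives (A2).

A basis monomial of degree at least $d$ contains $z$ at most once. It is therefore divisible by a monomial of degree $d$, and also by a monomial of degree $k$ in $y$. This gives (A3) and \eqref{extra}.
\end{proof}

We have $r=\binom{d-m-1}{2}$. Moreover
\[
\dim Q_d=\dim S'_d-3\dim S'_1-\dim S'_m
=2\varepsilon+\binom{d-m+2}{2}+\binom{d+2}{2}-\binom{m+2}{2}-9 .
\]
By \eqref{dim},
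\begin{equation}\label{count}
D-r=\binom{m+2}{3}+\binom{d+2}{2}+3(d-m)+2\varepsilon+3 .
\end{equation}

\subsection{Special subvarieties containing the pull-backs}

Over $\cB$ we have an orthogonal decomposition of variations of Hodge structure
\[
V=H^2_{\prim}(X_F,\Q)=V_1\oplus V_2,\qquad V_1=\pi^*H^2_{\prim}(Y_\Psi,\Q),\qquad V_2=\ker\pi_* .
\]
Fix $(\Psi,\pi)\in\cB$. Let $v\in\PP^3$ be the common zero of $f_0,f_1,f_2$, and put $M=\{h\in S_m\mid h(v)=0\}$. Let $\Lambda\subset O(V)$ be the monodromy group of the family of smooth surfaces obtained by replacing $g$ with $g+h$, where $h\in M$.

\begin{theo}\label{mono}
Let $d\geq6$. The group $\Lambda$ acts trivially on $V_1$. The space $V_2$ is spanned by the $\Lambda$-orbit of one vanishing cycle, and $\Lambda$ is Zariski dense in $O(V_2)$.
\end{theo}

The proof is postponed to \S4.

\begin{prop}\label{max}
Let $d\geq 66$. If one of the subvarieties $W=W_j$ of Theorem \ref{bku} contains $\cP(d)$, then $W=\cP(d)$.
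\end{prop}

\begin{proof}
We work at the point $(\Psi_0,\pi_0)$, with $\Psi_0$ as in Lemma \ref{adm}, and trivialize $V$ near $F_0=\tau(\Psi_0,\pi_0)$. Let $B$ be a small ball around $(\Psi_0,\pi_0)$ in $\cB$. Let $W^0$ be an analytic branch of $W$ at $F_0$ containing $\tau(B)$.

Let $G$ be the Mumford--Tate group at a very general point of $W^0$. It contains the Mumford--Tate group at every point of $W^0$. Hence $\mathfrak g:=\mathrm{Lie}(G)\cap\so(V)$ is a Hodge substructure of $\so(V)$ at every such point. By Theorem \ref{bku}, $\mathfrak g\neq\so(V)$.

The Mumford--Tate group at a very general point of $\cB$ contains the connected algebraic monodromy group \cite{An}. So Theorem \ref{mono} gives $\so(V_2)\subset\mathfrak g$. The three summands of
\[
\so(V)=\so(V_1)\oplus\so(V_2)\oplus(V_1\otimes V_2)
\]
are the isotypic components for the action of $\so(V_2)$. Therefore
\[
\mathfrak g=\mathfrak g_1\oplus\so(V_2)\oplus(L\otimes V_2),
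\]
where $\mathfrak g_1\subset\so(V_1)$ and $L\subset V_1$ is a rational subspace. It is a Hodge substructure at every point of $B$, and so is its orthogonal complement $L'$ in $V_1$.

We claim that $L=0$ or $L'=0$. Otherwise both have a nonzero $(2,0)$-part, by Lemma \ref{noclass}. Choose nonzero elements $q\in L^{2,0}$ and $q'\in L'^{\,2,0}$, viewed in $Q_k=\C[y]_k$. Multiplication by $Q_d$ respects the flat decomposition $L\oplus L'$. Hence for every $s\in Q_{d-k}$,
\[
q\,(q's)=q'\,(qs)\in L^{1,1}\cap L'^{\,1,1}=0 .
\]
By (A3) and \eqref{extra} we have $Q_{2d}=Q_{d-k}Q_kQ_d$. So $qq'Q_{2d}=0$, and by duality $qq'=0$ in $Q_{2k}$. This is impossible: $2k\leq d-2$, so $\C[y]_{2k}$ injects into $Q$. The claim follows.

If $L=V_1$, then $V_1\otimes V_2$ and $\so(V_2)$ generate $\so(V)$, a contradiction. So $L=0$. The group $G$ is connected and its Lie algebra is spanned by $\mathfrak g$ and the scalars. Hence $G$ preserves $V_1$, and $V_1$ is a Hodge substructure at every point of $W^0$. It follows that every vector $u\in S_d$ in the Zariski tangent space of $W^0$ at $F_0$ satisfies
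\[
u\,V_1^{2,0}\subset V_1^{1,1} .
\]
By \eqref{link} this means that $uQ_k\subset Q\,e_0$ in $A$. Write $u=\sum u_\alpha e_\alpha$ in $A$. For $\alpha\neq0$ we get $u_\alpha Q_k=0$, with $\deg u_\alpha<d$. Then $\sigma-\deg u_\alpha\geq d$, and \eqref{extra} and duality give $u_\alpha=0$. By \eqref{tangent}, $u\in T$. Thus $\dim W\leq D$, and $W=\cP(d)$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{crit} it is enough to find an admissible polynomial with $D-r>2d^2+2$. For the polynomial of Lemma \ref{adm}, formula \eqref{count} gives
\[
6\,(D-r-2d^2-2)=
\begin{cases}
m^3-33m^2+38m+12 & \text{if } d=2m,\\
m^3-33m^2+2m+42 & \text{if } d=2m+1 .
\end{cases}
\]
The first expression is positive for $m\geq32$, and the second for $m\geq33$. This settles $d=64$ and all $d\geq66$. For example, for $d=67$ we get infinitely many components of codimension at most $45742$, while $h^{2,0}=45760$.

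For the three remaining degrees we use the variables $z,u,y_0,y_1$ and the following polynomials.
\[
\begin{array}{c|c|c|c|c}
d&\text{weights}&\Psi_0&k&\mu\\ \hline
60&(30,20,1,1)&z^2+u^3+y_0^{60}+y_1^{60}&8&y_0^{34}y_1^{34}\\
62&(31,20,2,1)&z^2+y_0u^3+y_0^{31}+y_1^{62}&8&y_0^{20}y_1^{30}\\
63&(31,21,1,1)&y_0z^2+u^3+y_0^{63}+y_1^{63}&9&y_0^{36}y_1^{36}
\end{array}
\]
In each case $Q_k$ is spanned by monomials in $y_0,y_1$, and $\mu$ sends them to linearly independent monomials of $Q$. Also $Q$ is spanned by products of a monomial in $y_0,y_1$ with one of $1$, $u$, $u^2$, $z$, $zu$, and the last two factors are needed only for $d=63$. Each such product of degree at least $d$ is divisible by a monomial of degree $d$. So the three polynomials are admissible.

By \eqref{onto} and \eqref{dim}, $D-r\geq\sum\dim S_{w_i}$. These sums are $7235$, $7769$, $8016$, while the values of $2d^2+2$ are $7202$, $7690$, $7940$.
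\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Let $\mathcal E$ be the Zariski closure of the union of the exceptional components. The components given by Theorem \ref{crit} are exceptional, so $\mathcal E\cap\cP(d)$ is not a proper subset of $\cP(d)$. An irreducible component of $\mathcal E$ containing $\cP(d)$ lies in some $W_j$, and so equals $\cP(d)$ by Proposition \ref{max}.

Now apply Theorem \ref{crit} to a proper closed subset $\cN\subset\cP(d)$ which contains:
\begin{itemize}
\item the singular locus of $\cP(d)$;
\item the sets $W_j\cap\cP(d)$ for all $W_j\neq\cP(d)$;
\item the intersections of $\cP(d)$ with any given finite set of components of $\NL_d$.
\end{itemize}
Such a subset exists by Proposition \ref{max} and Lemma \ref{noclass}. The resulting component $Z$ is new. It lies in some $W_j$, which must be $\cP(d)$. So $D-r\leq\dim Z<D$, and by \eqref{count} its codimension is $\frac{7}{48}d^3+O(d^2)$.

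It remains to prove that $Z$ is non-reduced. Let $(\Psi,\pi)$, $\Sigma$, $O'$ be as in Theorem \ref{crit}. Near $(\Psi,\pi)$, the map $\tau$ is a submersion onto a smooth open subset of $\cP(d)$. After shrinking $\Sigma$ and $O'$, let $Z^0$ be an analytic branch of $Z$ containing $\tau(\Sigma\times O')$. The smooth locus of $Z$ is connected. So, by analytic continuation along it, it is enough to consider a nonzero primitive rational class $\lambda$ which is Hodge along $Z^0$, and its Hodge locus at the smooth points of $Z^0$.

The $V_2$-component of $\lambda$ is Hodge along $\{\Psi\}\times O'$. By analytic continuation, its whole $\Lambda$-orbit consists of Hodge classes. If it were nonzero, this orbit would span $V_2$ by Theorem \ref{mono}. But $\dim V_2^{2,0}=\binom{d-1}{3}-r>0$. Hence $\lambda\in V_1$.

Each point of $Z^0$ near $\tau(\Psi,\pi)$ is a pull-back, and there $\lambda$ is represented by $\Delta\lambda'$ with $\lambda'\in Q_{k+d}$. By \eqref{link}, the Zariski tangent space of the Hodge locus of $\lambda$ is
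\[
\{u\in S_d\mid u\lambda'=0\text{ in }A\}.
\]
Since
\[
\dim Q_{d-1}\geq\binom{d+1}{2}-3>\binom{k+3}{2}=\dim Q_{k+1}=\dim Q_{k+2d-1},
\]
there is a nonzero $q\in Q_{d-1}$ with $q\lambda'=0$. One of the basis elements, say $e_1$, has degree one. Any lift of $qe_1$ to $S_d$ is tangent to the Hodge locus. By \eqref{tangent} it is not tangent to $\cP(d)$, and so it is not tangent to $Z$.
\end{proof}

\section{Hypersurfaces of higher dimension}

Let $\Psi_0$ be admissible, and add two variables $s,t$ of weights $1$ and $d-1$. The polynomial $\Psi_0+st$ has the same Jacobian ring as $\Psi_0$. The number $n$ increases by $1$ and $|w|$ increases by $d$, so $k$ does not change. Hence $\Psi_0+st$ is admissible.

\begin{proof}[Proof of Theorem \ref{high}]
For $d\geq5$, Lemma \ref{adm} gives an admissible polynomial with $n=1$. The Fermat quartic in four variables is admissible with $n=1$, and the Fermat cubic in six variables is admissible with $n=2$. Indeed, for these two $k=0$, $Q_d\neq0$, and $Q$ is generated in degree one. Adding pairs of variables, we get an admissible polynomial for all $n\geq2$ and $d\geq3$. Theorem \ref{crit} then gives infinitely many components.

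By \eqref{onto}, their codimension is at most
\[
\dim S_d-D+r=\dim A_d-\dim Q_d+r\leq\dim A_d .
\]
If $d\geq4$, we have added $n-1$ pairs of variables, so $I$ contains $n-1$ independent linear forms. Thus $A$ is a quotient of a polynomial ring in $n+3$ variables, and $\dim A_d\leq\binom{d+n+2}{n+2}$.
\end{proof}

\section{Picard--Lefschetz theory}

In this section we prove Theorem \ref{mono}. The vanishing cycle in its statement comes from a point where $Y_\Psi$ is tangent to the branch surface of $\pi$. We call it a \emph{tangency vanishing cycle}, as in Y. Zare \cite{Za}. For the fibers of certain composite polynomials on $\C^2$, Zare proved that the orbit of such a cycle generates the kernel of the push-forward in homology \cite[Theorem 1.2]{Za}. Theorem \ref{mono} is the analogue for our surfaces. We deduce it from the global invariant cycle theorem.

\subsection{Tangency vanishing cycles}

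Choose coordinates with $f_i=x_i$ for $i=0,1,2$. Then $v=[0:0:0:1]$ and $g(v)\neq0$. For $h\in M$ put
\[
X_h:=\{\Psi(x_0,x_1,x_2,g+h)=0\}\subset\PP^3 .
\]
If $d$ is even, then $v\notin X_h$. If $d$ is odd, then $X_h$ is smooth at $v$, with tangent plane $\ell=0$. Consider
\[
\widehat Y:=\{\Psi(x_0,x_1,x_2,z)=0\}\setminus\{x_0=x_1=x_2=0\}\subset\PP(1,1,1,1,m).
\]
It is a smooth irreducible threefold, and $X_h\setminus\{v\}$ is its section by $z=g+h$. Forgetting $x_3$ makes $\widehat Y$ a line bundle over $Y_\Psi\setminus\{[0:0:0:1]\}$. Removing a point from a rational homology $4$-manifold does not change $H^2(\cdot,\Q)$. Hence
\begin{equation}\label{cone}
H^2(\widehat Y,\Q)=H^2(Y_\Psi,\Q),
\end{equation}
and restriction to $X_0\setminus\{v\}$ corresponds to $\pi^*$.

\begin{lem}\label{disc}
The set $\cD\subset M$ of those $h$ for which $X_h$ is singular is an irreducible hypersurface.
\end{lem}

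\begin{proof}
It is the zero set of the discriminant, and $0\notin\cD$. A singular point of $X_h$ is a point of $\widehat Y$ at which $\partial_z\Psi\neq0$ and $g+h$ has a prescribed value and differential. The forms in $M$ have arbitrary $1$-jets at each point other than $v$. So the pairs (form, singular point) make up an affine bundle over the irreducible variety $\widehat Y\cap\{\partial_z\Psi\neq0\}$. Its image is $\cD$.
\end{proof}

\begin{lem}\label{pencil}
Let $h\in M$ be general. The curve $\Gamma=X_0\cap\{h=0\}$ is smooth and irreducible. The threefold
\[
\cX=\{(x,s)\in\PP^3\times\C\mid x\in X_{sh}\}
\]
is smooth, and each singular fiber of $\cX\to\C$ has one ordinary double point and no other singularity. Moreover $\cX\setminus(\Gamma\times\C)\cong\widehat Y\cap\{h\neq0\}$.
\end{lem}

\begin{proof}
The first assertion is Bertini's theorem, since $M$ separates points and tangent vectors away from $v$ and contains forms with any differential at $v$. The smooth curve $\Gamma$ is cut out by $h$ on every $X_{sh}$. So all the fibers, and hence $\cX$, are smooth along it.

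Where $h\neq0$, the formula $z=g+sh$ gives the stated isomorphism, and $s=(z-g)/h$. The fiber $s=0$ is smooth. The other critical points of $s$ are critical points of $h/(z-g)$. As $h$ runs through a basis of $M$, these functions embed $\widehat Y\setminus X_0$ in an affine space. A general linear function on a smooth locally closed subvariety of affine space has nondegenerate critical points with distinct critical values. This proves the lemma.
\end{proof}

By Lemma \ref{pencil}, a general point of $\cD$ corresponds to a surface with one node. Let $\delta\in V$ be its vanishing cycle. The group $\pi_1(M\setminus\cD)$ is generated by meridians of $\cD$, which are all conjugate by Lemma \ref{disc}. By the Picard--Lefschetz formula \cite[Ch.~3]{V4}, the group $\Lambda$ is generated by the reflections
\[
\xi\mapsto\xi+\langle\xi,\delta'\rangle\,\delta',\qquad \delta'\in\Lambda\delta .
\]
In particular, the space $V^\Lambda$ of invariant classes is the orthogonal complement of the orbit $\Lambda\delta$.

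\subsection{The orbit of a tangency vanishing cycle}

\begin{proof}[Proof of Theorem \ref{mono}]
The surface $Y_\Psi$ does not vary with $h$, so $V_1\subset V^\Lambda$. We prove the converse.

Let $\xi_0\in V^\Lambda$, and take $h$ as in Lemma \ref{pencil}. By the global invariant cycle theorem \cite[4.1.1]{D1}, $\xi_0$ is the restriction of a rational class $\xi$ on a smooth compactification of $\cX$. Put $\widehat Y_h=\widehat Y\cap\{h\neq0\}$. The image in $H^2(\widehat Y_h,\Q)$ of the cohomology of a smooth compactification is the weight two part, so it does not depend on the compactification \cite[3.2.17]{D1}. Using a compactification of $\widehat Y$, we find $\eta\in H^2(\widehat Y,\Q)$ which agrees with $\xi$ on $\widehat Y_h$.

By \eqref{cone} we may view $\eta$ as a class on $Y_\Psi$. Then $\xi_0-\pi^*\eta$ vanishes on $X_0\setminus\Gamma$. Since $\Gamma$ is irreducible, this difference is a multiple of $[\Gamma]$, hence of the hyperplane class. Thus $\xi_0\in V\cap\pi^*H^2(Y_\Psi,\Q)=V_1$.

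We have shown that $V^\Lambda=V_1$. Therefore $\Lambda\delta$ spans $V_1^\perp=V_2$.

We now use a lemma of Deligne \cite[\S4.4]{D2}. If a group is generated by the reflections in a single orbit of vectors which spans a nondegenerate quadratic space, then it is either finite or Zariski dense in the orthogonal group. Suppose that $\Lambda$ is finite. By the theorem of the fixed part \cite[4.1.2]{D1}, the Hodge structure on $V$ is then locally constant on $M\setminus\cD$. By the infinitesimal Torelli theorem \cite[Ch.~6]{V4}, all the tangent directions $(\partial_z\Psi\circ\pi)\,h$, with $h\in M$, lie in $J_d$. This is impossible, because $\dim J_d=16$ and $\dim M=\binom{m+3}{3}-1\geq19$. So $\Lambda$ is Zariski dense in $O(V_2)$.
\end{proof}

\end{document}
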